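\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title[Moduli of level four curves in low genus]{On the unirationality of the moduli of level four curves in low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal R_{g,\ell}$ be the moduli space of curves of genus $g$ with a line bundle of order $\ell$. For $g\geq 4$, the known parametrizations of these spaces concern the levels $\ell=2$ and $\ell=3$. We prove that $\mathcal R_{5,4}$ is unirational and that $\mathcal R_{4,4}$ is rational. As a consequence, a nine-dimensional moduli space of abelian sixfolds of Weil type is unirational.
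\end{abstract}

\maketitle

\section{Introduction}

A level $\ell$ curve of genus $g$ is a pair $(C,\eta)$, where $C$ is a smooth connected complex projective curve of genus $g$ and $\eta\in\Pic^0C$ has order exactly $\ell$. Equivalently, it is a connected \'etale cyclic cover of degree $\ell$ of $C$, with a chosen generator of its Galois group. The moduli space $\mathcal R_{g,\ell}$ of these pairs is irreducible and finite over $\mathcal M_g$. A basic problem is to decide for which $g$ and $\ell$ the general level curve can be written down with free parameters. The following results describe the situation in low genus:
\begin{itemize}\it
\item[$\circ$] $\mathcal R_{g,2}$ is rational for $g\leq4$, unirational for $g\leq7$ and uniruled for $g\leq9$,
\item[$\circ$] $\mathcal R_{3,3}$ is rational, and so is the quotient of $\mathcal R_{4,3}$ by $\eta\mapsto\eta^{-1}$,
\item[$\circ$] the general level $3$ curve of genus $5$ moves on a K3 surface, so that $\mathcal R_{5,3}$ is uniruled,
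\item[$\circ$] $\mathcal R_{g,3}$ is of general type for $g=8$ and for $g\geq12$.
\end{itemize}
See \cite{Ca,Ve,FV1,FV2} for the first item, \cite{BC,BV} for the second, \cite{GV} for the third and \cite{Br,CEFS} for the last.

For $\ell\geq4$ and $g\geq4$ we know of no case in the literature where $\mathcal R_{g,\ell}$ is shown to be even uniruled. Garbagnati and Verra \cite{GV} approach these spaces through K3 surfaces of level $\ell$, that is, resolved quotients of K3 surfaces by symplectic automorphisms of order $\ell$. In level four, however, the curves on such surfaces are special. In genus $5$ they depend on at most $10$ moduli out of $12$, and in genus $4$ they lie in a divisor, see Remark \ref{special}. Our main result is the following.

\begin{theorem}\label{main5}
The moduli space $\mathcal R_{5,4}$ of level four curves of genus $5$ is unirational.
\end{theorem}

We deform a K3 surface of level four to a six-nodal intersection of three quadrics $\overline S\subset\mathbf P^5$. The cyclic cover of the surface does not survive this deformation. It does survive on finitely many hyperplane sections, and these are general level four curves. The discriminant of the net of quadrics through $\overline S$ is a plane sextic
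$$A^2-\Delta^2B,$$
with $A$ a cubic and $\Delta$, $B$ conics. We show that each of the special hyperplanes is spanned by the vertices of five of the six quadrics given by $A=B=0$. Finally we parametrize the surfaces $\overline S$, together with one of these six quadrics, by means of a singular cubic hypersurface in $\mathbf P^8$.

In genus $4$ an elementary construction gives more. It identifies the moduli space birationally with a linear quotient $\mathbb C^9/\mathfrak S_4$.

\begin{theorem}\label{main4}
The moduli space $\mathcal R_{4,4}$ of level four curves of genus $4$ is rational.
\end{theorem}

A point of $\mathcal R_{4,4}$ defines a tower of \'etale double covers $C''\to C'\to C$. The Prym variety of $C''\to C'$ is a principally polarized abelian sixfold of Weil type for $\mathbb Q(i)$. Koike \cite{Ko} proved that the resulting map from $\mathcal R_{4,4}$ to the corresponding nine-dimensional Shimura variety $\mathcal H_6\subset\mathcal A_6$ is dominant. Therefore we obtain:

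\begin{corollary}
The Shimura variety $\mathcal H_6$ is unirational.
\end{corollary}

We do not know whether $\mathcal R_{5,4}$ is rational.

Several ideas used below are classical. Reaching the general curve by deforming a special K3 surface goes back to Mori and Mukai \cite{MM}. The relation between octic K3 surfaces, rank two bundles and double planes is due to Mukai \cite{Mu}. Models of level K3 surfaces in a product of two projective spaces are studied in \cite{GV}. In genus $4$ we use Wirtinger's plane sextic model of a Prym curve, see \cite{Ca}, and symmetric determinantal representations, see \cite{Be}.

\medskip
\underline{Notation and conventions:}

$\circ$ Line bundles are written additively. A sheaf is \emph{acyclic} if all its cohomology groups vanish.

$\circ$ $\mathbf P(V)$ is the space of lines in the vector space $V$.

$\circ$ A property holds for a \emph{very general} point of a complex manifold if it holds outside a countable union of nowhere dense subsets.

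$\circ$ We refer to \cite{SD} and \cite{Hu} for the standard facts on linear systems and periods of K3 surfaces.

\section{Level four curves of genus 5}

Let $S$ be a K3 surface and $H$ a nef class with $H^2=8$. The \emph{degree} of a divisor is its intersection number with $H$. An irreducible curve of degree zero is called \emph{exceptional}. The exceptional curves are finitely many $(-2)$-curves, with negative definite intersection matrix. We will often work under the following condition.

\begin{assumption}\label{ass}
The degree of every divisor on $S$ is a multiple of $8$.
\end{assumption}

This excludes the hyperelliptic and trigonal cases of \cite{SD}. Hence $|H|$ maps $S$ onto a complete intersection of three quadrics $\overline S\subset\mathbf P^5$, contracting exactly the exceptional curves.

\begin{lemma}\label{eight}
Suppose that Assumption \ref{ass} holds. Let $D$ be a class of degree $8$ such that $D\cdot R\geq0$ for every exceptional curve $R$.
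\begin{enumerate}
\item A class with $h^0\geq2$ has degree at least $8$. An effective divisor of degree $8$ is the sum of one irreducible curve and of exceptional curves.
\item If $D^2\leq-4$, then $D$ is not effective.
\item If $D^2\geq4$, then $|D|$ is base point free, $h^0(D)=2+D^2/2$, and the image of $S$ under $|D|$ lies on no quadric of rank $\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
An effective sum $Z$ of exceptional curves does not move, which gives (1). Moreover $(D-Z)^2\leq D^2$, with equality only for $Z=0$. Since an irreducible curve has square $\geq-2$, we obtain (2).

In case (3), Riemann--Roch gives $h^0(D)\geq2+D^2/2$. By (1) the moving part of $|D|$ has the form $D-Z$ and its general member is irreducible. Thus $h^0(D)=2+(D-Z)^2/2$, which forces $Z=0$, and $|D|$ is base point free. A quadric of rank $3$ or $4$ through the image would give a decomposition $D=D_1+D_2$ with $h^0(D_i)\geq2$. This contradicts (1).
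\end{proof}

Let $\Lambda$ be the lattice with basis $H,\alpha,N_1,\dots,N_6$ and products
$$H^2=8,\quad H\cdot\alpha=H\cdot N_i=0,\quad\alpha^2=-4,\quad\alpha\cdot N_i=1,\quad N_i\cdot N_j=-2\delta_{ij}.$$
We put
$$\beta:=2\alpha+N_1+\dots+N_6,$$
so that $\beta^2=-4$, $\alpha\cdot\beta=-2$ and $\beta\cdot N_i=0$.

Our starting point is a standard K3 surface $S_0$ of level four and genus five. Such surfaces exist and have the following description, see \cite{Ni} and \cite[\S3]{GV}. The class $H$ is nef, and the exceptional curves form a configuration $4A_3+2A_1$. We denote them by $N_i,N_i',N_i''$ for the four chains, $1\leq i\leq4$, and by $N_5,N_6$. There is an orthogonal decomposition $\Pic S_0=\mathbb ZH\oplus\mathbb M$, where $\mathbb M$ is generated by these $14$ curves and by
$$\alpha=-\frac14\sum_{i=1}^4(3N_i+2N_i'+N_i'')-\frac12(N_5+N_6).$$
The classes $H,\alpha,N_1,\dots,N_6$ are part of a basis of $\Pic S_0$ and span a copy of $\Lambda$. In it
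$$\beta=-\frac12\sum_{i=1}^4(N_i+2N_i'+N_i'').$$
Assumption \ref{ass} holds on $S_0$, and $\alpha$, $\beta$ are nonnegative on all exceptional curves.

\begin{lemma}\label{vanish}
On $S_0$ the following hold.
\begin{enumerate}
\item $\alpha$, $\beta$, $\alpha-\beta$, $H+\alpha+\beta$, $H-\sum N_i$ and their opposites are acyclic.
\item $H+2\alpha$ and $H+2\beta$ are not effective.
\item $|H+\alpha|$ and $|H+\beta|$ are base point free, and each maps the surface birationally onto a quartic in $\mathbf P^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes in (1) have square $-4$, hence Euler characteristic zero. So it suffices to see that neither they nor their opposites are effective. For $\alpha$, $\beta$ and $\alpha-\beta$, this holds because they have degree zero and are not integral combinations of exceptional curves. Lemma \ref{eight}(2) applies to $H+\alpha+\beta$, and also to the classes in (2). If $Z$ is an effective sum of exceptional curves, then $\sum N_i+Z$ has a nonzero component in each of the six root lattices. Hence $(H-\sum N_i-Z)^2\leq-4$, and $H-\sum N_i$ is not effective by Lemma \ref{eight}(1). Finally (3) follows from Lemma \ref{eight}(3), since every quadric in $\mathbf P^3$ has rank $\leq4$.
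\end{proof}

Let $\mathcal D$ be a small ball around $S_0$ in the space of deformations on which $\Lambda$ remains algebraic. It has dimension $12$. After shrinking $\mathcal D$, every $S\in\mathcal D$ has these properties:
\begin{itemize}
\item[(a)] the conclusions of Lemma \ref{vanish} hold on $S$,
\item[(b)] every member of $|H|$ is the sum of one irreducible curve and of exceptional curves,
\item[(c)] the classes of the exceptional curves of $S$ are roots of $4A_3+2A_1$.
\end{itemize}
Indeed (a) is an open condition. So is (b), which says that all hyperplane sections of $\overline S$ are integral. Property (c) holds because the hyperplanes orthogonal to the roots of $H^\perp$ form a locally finite family in the period domain.

Let $C\in|H|$ be a smooth curve on $S\in\mathcal D$. It has genus $5$ and is disjoint from the exceptional curves. Up to sign, each $N_i$ is a sum of such curves. Setting
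$$\eta:=\alpha|_C,$$
we therefore have $\beta|_C=2\eta$. Since $\alpha$ and $\beta$ are acyclic, restriction gives isomorphisms
\begin{equation}\label{restr}
H^0(S,H+\alpha)\cong H^0(C,\omega_C+\eta),\qquad H^0(S,H+\beta)\cong H^0(C,\omega_C+2\eta).
\end{equation}
These spaces have dimension $4$, so $2\eta\neq0$. On $S_0$ the class $4\alpha$ is an integral combination of exceptional curves. Hence a smooth $C_0\in|H|$ on $S_0$ is a level four curve.

The pairs $(S,C)$ form a manifold $\mathcal P$ of dimension $17$. Let $\mathcal J$ be the relative Jacobian of the Kuranishi family of $C_0$, which also has dimension $17$. Near $(S_0,C_0)$ we have the holomorphic map
$$\mu:\mathcal P\to\mathcal J,\qquad(S,C)\mapsto(C,\eta).$$

\begin{proposition}\label{finite}
The map $\mu$ is open, with discrete fibres, near $(S_0,C_0)$.
\end{proposition}

\begin{proof}
Both manifolds have the same dimension, so it suffices to show that the fibre through $(S_0,C_0)$ is countable. Let $p:S_0\to\mathbf P^3$ be given by $|H+\alpha|$ and put $\mathcal F:=p_*\mathcal O(H+\beta)$. The higher direct images vanish by the Kawamata--Viehweg theorem. Hence $\mathcal F(-1)$ and $\mathcal F(-2)$ have the cohomology of $\beta-\alpha$ and of $\sum N_i-H$, and so they are acyclic. This means that $\mathcal F$ is an Ulrich sheaf on the quartic $p(S_0)$. By \cite[Proposition 2.1]{ESW} it has a linear resolution
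$$0\to\mathcal O_{\mathbf P^3}(-1)^{4}\to H^0(H+\beta)\otimes\mathcal O_{\mathbf P^3}\to\mathcal F\to0.$$
The determinant of this $4\times4$ matrix defines $p(S_0)$. Its columns are four tensors in $H^0(H+\alpha)\otimes H^0(H+\beta)$ which lie in the kernel of the multiplication map.

Let $(S,C)$ be in the same fibre. By \eqref{restr} the four tensors define sections of $2H+\alpha+\beta$ on $S$ which vanish on $C$. These sections are zero, since $h^0(H+\alpha+\beta)=0$. So the determinant vanishes on the image of $S$ under $|H+\alpha|$, and this image is again $p(S_0)$. It follows that $S\cong S_0$, and that $C$ is one of the finitely many curves of $S$ lying over $p(C_0)$. By the local Torelli theorem, only countably many points of $\mathcal D$ give surfaces isomorphic to $S_0$.
\end{proof}

\begin{lemma}\label{few}
If $S\in\mathcal D$ contains infinitely many smooth curves $C\in|H|$ with $4\eta=0$, then $\mathbb M\subset\Pic S$.
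\end{lemma}

\begin{proof}
These curves form a locally closed subset of $|H|$, which then contains an irreducible curve. Complete the corresponding one-parameter family and resolve its total space. We get a fibred surface $Y$ with a morphism $u:Y\to S$ of some degree $d>0$. The class $u^*(2\beta)$ is trivial on the general fibre, so it is a combination of components of fibres. Pushing forward and using (b), we find
$$2d\beta=nH+Z,$$
with $Z$ a combination of exceptional curves. Taking degrees gives $n=0$.

Thus the rational span of the exceptional curves of $S$ contains $\beta$ and all the $N_i$. By (c) it is the direct sum of its intersections with the six summands of $\mathbb M\otimes\mathbb Q$, and each intersection is spanned by roots. For $i\leq4$ the intersection contains $N_i$ and $N_i+2N_i'+N_i''$. The only roots in the plane spanned by these two vectors are $\pm N_i$, so the intersection has dimension $3$. The span is therefore all of $\mathbb M\otimes\mathbb Q$.
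\end{proof}

\begin{theorem}\label{dense}
Let $\mathcal D'\subset\mathcal D$ be the complement of a countable union of nowhere dense subsets. The pairs $(C,\eta)$ such that $C\in|H|$ is a smooth curve on some $S\in\mathcal D'$ and $4\eta=0$ form a Zariski dense subset of $\mathcal R_{5,4}$.
\end{theorem}

\begin{proof}
The points of order four form a submanifold $\mathcal R\subset\mathcal J$ of dimension $12$. By Proposition \ref{finite}, near $(S_0,C_0)$ the set $\mathcal R':=\mu^{-1}(\mathcal R)$ is nonempty of pure dimension $12$, and $\mathcal R'\to\mathcal R$ is open. The surfaces with $\mathbb M\subset\Pic S$ form a submanifold of $\mathcal D$ of dimension $5$, whose preimage in $\mathcal P$ has dimension $10$. Away from this preimage the projection $\mathcal R'\to\mathcal D$ has finite fibres, by Lemma \ref{few}, and so it is open. By Baire's theorem the preimage of $\mathcal D'$ is dense in $\mathcal R'$. Its image is then dense in a nonempty open subset of $\mathcal R$.
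\end{proof}

\section{Nets of quadrics related to $\mathcal R_{5,4}$}

In this section $S\in\mathcal D$ is very general. By the local Torelli theorem, we may suppose that $S$ avoids any given countable collection of algebraic families with at most $11$ moduli.

We have $\Pic S=\Lambda$, so Assumption \ref{ass} holds. A class of degree zero has the form $\frac k2\beta+\sum n_iN_i$ with $k\in\mathbb Z$ and $n_i\in\frac k2+\mathbb Z$, and its square is $-k^2-2\sum n_i^2$. Hence the only roots are the $\pm N_i$. As $(H+\alpha)\cdot N_i=1$, the exceptional curves are $N_1,\dots,N_6$.

Put $W:=H^0(H)^*$. The surface $\overline S\subset\mathbf P(W)$ has six nodes. Since $h^0(H-\sum N_i)=0$, they are represented by a basis $e_1,\dots,e_6$ of $W$. Let $\mathcal I$ be the three-dimensional space of quadrics through $\overline S$. By Lemma \ref{eight}(3), \emph{every nonzero element of $\mathcal I$ has rank at least $5$}.

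Our aim is to locate the curves of Theorem \ref{dense} in terms of the net $\mathbf P(\mathcal I)$. We will attach a conic in this net to each of $\alpha$ and $\beta$, and then compare the two.

\subsection{The pencil attached to $\alpha$ or $\beta$}
Let $\gamma\in\{\alpha,\beta\}$ and put
$$L:=H+\gamma,\qquad V:=H^0(L),\qquad T:=\Ext^1(\mathcal O(L),\mathcal O(-\gamma))=H^1(-H-2\gamma).$$
We have $(H+2\gamma)^2=-8$, so Lemma \ref{vanish}(2) gives $\dim T=2$. Consider the universal extension
$$0\to T^*\otimes\mathcal O(-\gamma)\to F\to\mathcal O(L)\to0.$$
Its push-out along $t\in T$ is an extension $E_t$ of $\mathcal O(L)$ by $\mathcal O(-\gamma)$, with $\det E_t=H$ and $c_2(E_t)=4$. Since $-\gamma$ is acyclic, $H^0(F)=H^0(E_t)=V$. The determinant map $\wedge^2V\to H^0(H)$ of $E_t$ depends linearly on $t$, because it is induced by $\wedge^2F\to T^*\otimes\mathcal O(H)$. We denote its transpose by
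$$\psi_t:W\to\wedge^2V^*.$$

For $x\in S$ we also write $x$ for a vector of $W$ representing its image in $\overline S$. Let $p(x)\in V^*$ represent its image under $|L|$. By construction
\begin{equation}\label{wedge}
\psi_t(x)=p(x)\wedge b_t(x),
\end{equation}
where $b_t(x)$ is linear in $t$, and where $p(x)$ and the $b_t(x)$ span the image of $F_x^*\to V^*$. Let $q$ be the Pl\"ucker symmetric bilinear form on $\wedge^2V^*$. By \eqref{wedge} we get a linear map
$$Q:\Sym^2T\to\mathcal I,\qquad Q_{tt'}(x):=q(\psi_tx,\psi_{t'}x).$$

\begin{lemma}\label{pencil}\
\begin{enumerate}
\item For $t\neq0$ the map $\psi_t$ has rank at least $5$, and $q$ is nondegenerate on its image. In particular $\ker\psi_t$ is the kernel of the quadratic form $Q_{t^2}$.
\item The maps $\psi_t$ have no common kernel.
\item $Q$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that the kernel of $\wedge^2V\to H^0(H)$ contains no nonzero decomposable vector. Indeed, this kernel is then zero or a nonisotropic line.

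Suppose that two independent sections of $E_t$ generate a subsheaf of rank one. Its saturation is a line bundle with $h^0\geq2$, which maps nontrivially to $\mathcal O(L)$. By Lemma \ref{eight}(1) it equals $L-Z$, with $Z$ an effective sum of exceptional curves. Then
$$4=c_2(E_t)\geq(L-Z)\cdot(H-L+Z)=4+2\gamma\cdot Z-Z^2.$$
This forces $Z=0$. So the extension splits, which contradicts $t\neq0$.

(2) By (1) the quadratic map $t\mapsto Q_{t^2}$ vanishes only at $t=0$, so its values span at least a pencil. If the $\psi_t$ had a common kernel, this would be a pencil of cones with a common vertex. Such a pencil contains a quadric of rank $\leq4$.

(3) Suppose $Q_{t_0t_1}=0$ with $t_0,t_1\neq0$. By (1) they form a basis of $T$. The vectors $t_0+ct_1$ and $t_0-ct_1$ define the same quadric, so the corresponding maps $\psi$ have the same kernel. By (2) these maps are invertible for $c\neq0$. So the binary sextic $\det\psi_t$ can vanish only at $t_0$ and $t_1$.

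Suppose $\psi_{t_0}v=0$ with $v\neq0$. Polarizing $Q_{t_0t_1}=0$ shows that the nonzero vector $\psi_{t_1}v$ is orthogonal to the image of $\psi_{t_0}$. By (1) it does not belong to this image, so $t_0$ is a simple root of $\det\psi_t$. The same applies to $t_1$. Thus a binary sextic has at most two roots counted with multiplicity, which is absurd.
\end{proof}

\subsection{The equations of $\overline S$}
From now on $V,T,\psi,p,Q$ refer to $\gamma=\alpha$. We identify $\mathcal I$ with $\Sym^2T$, and we view its elements as symmetric bilinear forms on $T^*$.

The map $p$ sends $N_i$ onto a line, with Pl\"ucker vector $l_i\in\wedge^2V^*$. By \eqref{wedge} we have $\psi_t(e_i)\in p(x)\wedge V^*$ for every $x\in N_i$. Therefore
$$\psi_t(e_i)=\sigma_i(t)\,l_i$$
for some $\sigma_i\in T^*$. By Lemma \ref{pencil} the $\sigma_i$ are nonzero and pairwise nonproportional. Put $b_{ij}:=q(l_i,l_j)$. Then $b_{ii}=0$, and for $f\in\Sym^2T$ we have
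\begin{equation}\label{net}
Q_f=\sum_{i,j}b_{ij}\,f(\sigma_i,\sigma_j)\,x_ix_j.
\end{equation}
For $i\neq j$ we have $b_{ij}\neq0$, because $\overline S$ contains no line.

\begin{lemma}\label{invertible}
The symmetric matrix $(b_{ij})$ is invertible. So is the skew-symmetric matrix with off-diagonal entries $b_{ij}/\det(\sigma_i,\sigma_j)$.
\end{lemma}

\begin{proof}
The surface \eqref{net} depends only on six points of $\mathbf P^1$ up to projectivities, and on $(b_{ij})\in(\mathbb C^*)^{15}$ up to rescaling the six variables. These data form an irreducible variety of dimension $3+9=12$. Neither determinant vanishes identically on it. So the surfaces for which one of them vanishes have at most $11$ moduli.
\end{proof}

\subsection{The discriminant}
Let $\Delta$ be the equation of the conic of squares in $\mathbf P(\Sym^2T)$. Let
$$\Gamma(f):=\det\big(b_{ij}f(\sigma_i,\sigma_j)\big)$$
be the discriminant of the net. Let $o_i$ be the point $t^2$ of $\Delta$ defined by $\sigma_i(t)=0$. The $i$-th row and column of the matrix vanish at $o_i$, so $\Gamma$ is singular there. Moreover
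$$\Gamma(t^2)=\det(b_{ij})\prod\sigma_i(t)^2.$$
Hence $\Gamma=A_0^2+\Delta A_1$, where $A_0$ is a cubic cutting $o_1+\dots+o_6$ on $\Delta$. The quartic $A_1$ vanishes at the $o_i$, so it lies in the ideal $(A_0,\Delta)$. Completing the square, we obtain
\begin{equation}\label{sextic}
\Gamma=A^2-\Delta^2B,
\end{equation}
with $A$ a cubic and $B$ a conic. The congruence $A^2\equiv\Gamma$ modulo $\Delta^2$ determines $A$ up to sign, so $B$ is unique.

\begin{proposition}\label{general}\
\begin{enumerate}
\item $\Gamma$ is irreducible and its only singularities are ordinary nodes at $o_1,\dots,o_6$. The conic $B$ is smooth and contains none of them.
\item The equations $A=B=0$ define six distinct points $f_1,\dots,f_6$, none on $\Delta$. A tangent line to $\Delta$ through $f_i$ is transversal to $B$, and it contains no node and no other $f_j$.
\item The K3 surface $\widehat S$ obtained by resolving the double plane branched along $\Gamma$ has Picard number at most $8$.
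\end{enumerate}
\end{proposition}

\begin{proof}
The pairs $(A,B)$ form a vector space of dimension $16$. Up to scalars and to the automorphisms of $\Delta$, the sextics \eqref{sextic} therefore form an irreducible family with $12$ moduli. We first check the three statements for a very general member of this family.

The description of the singularities follows from Bertini's theorem and the local form of \eqref{sextic}. A reducible nodal sextic has either five collinear nodes or at least eight nodes, so (1) holds. For (2), choose a general conic $B$, then six general points on it, and then a general cubic $A$ through them. Statement (3) holds because the double planes have $12$ moduli.

It remains to see that a very general $S$ gives a very general sextic. Let $v$ be the vertex of a singular quadric $Q_f$. Since $Q_f$ has rank $5$, the differential of $\Gamma$ at $f$ is a nonzero multiple of $f'\mapsto Q_{f'}(v)$. If it vanishes, then $v$ is a singular point of $\overline S$. So $v=e_i$ for some $i$, and \eqref{net} gives $f=o_i$. In particular $\Gamma$ is reduced.

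The cokernel of the matrix of the net is a line bundle on $\Gamma$ whose square is $\mathcal O_\Gamma(5)$. There are finitely many such line bundles, and the cokernel determines the symmetric matrix up to congruence, see \cite{Be} or the proof of Lemma \ref{inj}. So a family of sextics with at most $11$ moduli arises from a family of surfaces $S$ with at most $11$ moduli.
\end{proof}

\begin{lemma}\label{conics}
Let $\Theta$ be a smooth conic whose intersection multiplicity with $\Gamma$ is even at every point. Then $\Theta=\Delta$ or $\Theta=B$.
\end{lemma}

\begin{proof}
Let $\iota$ be the covering involution of $\widehat S$. It fixes the pull-back $h$ of the class of a line, and the classes of the six curves $\widehat N_i$ over the nodes. By Proposition \ref{general}(3), the anti-invariant part of $\Pic\widehat S$ has rank at most one.

Suppose that $\Theta$ contains $m$ nodes. Its strict transform splits into two smooth rational curves $R$ and $\iota R$, with
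$$R+\iota R=2h-\sum_{o_i\in\Theta}\widehat N_i.$$
Since $R^2=-2$, we get $(R-\iota R)^2=2m-16$. The conic $B$ gives in this way a curve $R_B$ with $(R_B-\iota R_B)^2=-16$. The two anti-invariant classes are proportional, so $16-2m$ is a square. Hence $m=6$ or $m=0$. If $m=6$, then $\Theta=\Delta$. If $m=0$, then $R$ has the class of $R_B$ or of $\iota R_B$, and so $\Theta=B$.
\end{proof}

\subsection{The hyperplane sections of level four}

\begin{theorem}\label{span}
Let $C\in|H|$ be a smooth curve with $4\eta=0$. The hyperplane of $C$ is spanned by the vertices of five of the six quadrics $Q_{f_1},\dots,Q_{f_6}$.
\end{theorem}

\begin{proof}
We use the pencil attached to $\gamma=\beta$, and mark its data with a prime. By Lemma \ref{pencil}(3) the quadrics $Q'_{t^2}$, $t\in T'$, form a smooth conic $\Theta$ in the net. The pull-back of $\Gamma$ to $\mathbf P(T')$ is a constant multiple of $(\det\psi'_t)^2$, and it is nonzero because $\Gamma$ is irreducible. By Lemma \ref{conics}, $\Theta$ is $\Delta$ or $B$. In either case $\det\psi'_t$ has six distinct roots $t_1,\dots,t_6$. The kernels of the $\psi'_{t_i}$ are therefore spanned by vectors $v_1,\dots,v_6$ which form a basis of $W$. We show that five of them lie in the hyperplane of $C$.

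Since $\det F'=H-\beta$, the determinant map of $F'$ is an element
$$\pi\in\wedge^3V'^*\otimes H^0(H-\beta)\cong V'\otimes H^0(H-\beta).$$
At a point $x$, the vector $\pi(x)\in V'$ annihilates $p'(x)$ and all the $b'_t(x)$. If $\pi(x)=0$, then $\psi'_t(x)=0$ for some $t\neq0$, so $x$ is one of the $v_i$. Hence $\pi|_C\neq0$.

By hypothesis $2\beta|_C=0$. Thus $H^0(C,H-\beta)\cong H^0(C,H+\beta)=V'$. So $\pi|_C$ is a nonzero bilinear form $\theta\in V'\otimes V'$ on $V'^*$, and
$$\theta(p'(x),p'(x))=0,\qquad\theta(b'_t(x),p'(x))=0\qquad\text{for all }x\in C,\ t\in T'.$$
No quadric contains $p'(C)$, because $h^0(2L'-H)=h^0(H+2\beta)=0$ and $p'(S)$ is a quartic. Hence the first equation shows that $\theta\in\wedge^2V'$. By \eqref{wedge}, the second equation says that the linear form $\langle\theta,\psi'_t(\cdot)\rangle$ on $W$ vanishes on $C$. If $c$ is the equation of the hyperplane of $C$, we conclude that
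$$\langle\theta,\psi'_t(\cdot)\rangle=\lambda(t)\,c$$
for a linear form $\lambda$ on $T'$. This form is nonzero, since the general $\psi'_t$ is invertible. Evaluating at $(t_i,v_i)$ gives $\lambda(t_i)c(v_i)=0$. So $c$ vanishes at five of the $v_i$.

If $\Theta$ were $\Delta$, the $v_i$ would be the nodes of $\overline S$, and these do not lie on $C$. Hence $\Theta=B$, and the $v_i$ are the vertices of the quadrics $Q_{f_i}$.
\end{proof}

\section{The unirationality of $\mathcal R_{5,4}$}

By Theorem \ref{span}, the curve $C$ is determined by $\overline S$ and by the remaining point $f\in\{f_1,\dots,f_6\}$. We now parametrize these data.

Fix an isomorphism $V^*\cong\mathbb C^4$. Let $\mathfrak g$ be the $15$-dimensional Lie algebra of skew-adjoint endomorphisms of $(\wedge^2\mathbb C^4,q)$. For $J,K\in\mathfrak g$, with $J$ invertible, we put
$$\varphi:=J+JK,\qquad P:=JK+KJ.$$
The operator $P$ is self-adjoint and $q(x,Px)=2q(x,\varphi x)$. Consider the equations
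\begin{equation}\label{surface}
q(x,x)=q(x,\varphi x)=q(\varphi x,\varphi x)=0.
\end{equation}
Let $G(P)$ be the coefficient of $u^3$ in the power series $\sqrt{\det(1+uP)}$. Writing $p_k=\tr P^k$, we have
\begin{equation}\label{G}
48\,G(P)=p_1^3-6p_1p_2+8p_3.
\end{equation}
Our parameter space is
$$X:=\{(J,K)\in\mathfrak g\times\mathfrak g\ \mid\ \det J\neq0,\ \det P=G(P)=0\}.$$

\begin{lemma}\label{point}
Let $S$, $C$ and $f$ be as above. There is a point $(J,K)\in X$ such that:
\begin{enumerate}
\item $\overline S$ is defined by \eqref{surface}, and $Q_f=q(x,\varphi x)$;
\item for $x\in C$, the plane $\langle x,\varphi x\rangle\subset\wedge^2\mathbb C^4$ is a pencil of lines through $p(x)$;
\item $c=0$ is a simple root of $\det(P+c)$, and it is the only common root of $\det(P+c)$ and $G(P+c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=t_0t_1$. By Proposition \ref{general}(2), the vectors $t_0,t_1$ are independent and $\sigma_i(t_0)\neq0$ for all $i$. By Lemma \ref{invertible} the $l_i$ form a basis. So $\psi_{t_0}$ is an isomorphism, and we use it to identify $W$ with $\wedge^2\mathbb C^4$. Put $\varphi:=\psi_{t_1}\psi_{t_0}^{-1}$. Its eigenvectors are the nodes $l_i$, with distinct eigenvalues $s_i=\sigma_i(t_1)/\sigma_i(t_0)$. Statements (1) and (2) follow from the definition of $Q$ and from \eqref{wedge}.

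Define a skew form $\Omega$ by $\Omega(l_i,l_j)=2b_{ij}/(s_j-s_i)$ for $i\neq j$. Since $b_{ii}=0$, we have
$$\Omega(x,\varphi x)=q(x,x).$$
By Lemma \ref{invertible}, $\Omega$ is nondegenerate. So $\Omega(x,y)=q(x,J^{-1}y)$ for an invertible $J\in\mathfrak g$. The displayed identity says that $K:=J^{-1}\varphi-1$ belongs to $\mathfrak g$. Thus $\varphi=J+JK$.

The tangent line to $\Delta$ at $t_0^2$ consists of the points $ct_0^2+2ut_0t_1$, which correspond to the quadrics $q(x,(c+uP)x)$. Normalize $\Gamma(t_0^2)=A(t_0^2)=1$. On this line $\Gamma=\det(c+uP)$, and $\Delta$ is a multiple of $u^2$. So \eqref{sextic} gives
$$A(1,u)^2\equiv\det(1+uP)\pmod{u^4}.$$
Since $A$ is a cubic, it follows that $A(0,1)=G(P)$. Replacing $t_1$ by $t_1+ct_0/2$ in this computation gives $A(c,1)=G(P+c)$. Now $\Gamma(f)=A(f)=0$ shows that $(J,K)\in X$, and (3) follows from \eqref{sextic} and Proposition \ref{general}(2).
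\end{proof}

\begin{lemma}\label{component}
Let $(J,K)\in X$ satisfy Lemma \ref{point}(3). Every irreducible component of $X$ through $(J,K)$ has dimension $28$ and dominates the first factor $\mathfrak g$.
\end{lemma}

\begin{proof}
Since $X$ is cut out by two equations, it suffices to show that its fibre over $J$ has dimension $13$ at $K$. Fix $J$, and write $P(K')=JK'+K'J$ for $K'\in\mathfrak g$. Suppose that the homogeneous polynomials $\det P(K')$ and $G(P(K'))$ have a common factor $\lambda$ vanishing at $K$.

We have $P(J^{-1})=2$, so $\lambda(J^{-1})\neq0$. Hence $\lambda(K+cJ^{-1})$ has degree $\deg\lambda$ in $c$. It divides both $\det(P+2c)$ and $G(P+2c)$, so $\lambda$ is linear by Lemma \ref{point}(3). Thus $P(K')$ is singular for all $K'$ in a linear hyperplane $\mathfrak h\subset\mathfrak g$ containing $K$.

Since $0$ is a simple eigenvalue of the self-adjoint operator $P$, its kernel is spanned by a vector $v$ with $q(v,v)\neq0$. The vector $Jv$ is nonzero and orthogonal to $v$, so $v\wedge Jv\neq0$. For $K'\in\mathfrak h$ near $K$, choose a generator $v'$ of $\ker P(K')$ depending holomorphically on $K'$. Differentiating in a direction $\dot K\in\mathfrak h$ gives
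\begin{equation}\label{diff}
P(\dot K)v'+P(K')\dot v'=0.
\end{equation}
Pairing with $v'$, we get $q(v',\dot KJv')=0$ for all $\dot K\in\mathfrak h$. So $\mathfrak h$ determines $v'\wedge Jv'$ up to a scalar, and $v'$ stays in the plane $\langle v,Jv\rangle$. Then \eqref{diff}, taken at $K'=K$, gives $P(\dot K)v\in\mathbb C\,PJv$ for all $\dot K\in\mathfrak h$. Hence the linear map $\dot K\mapsto P(\dot K)v$ has rank at most $2$ on $\mathfrak g$.

On the other hand, choose $y$ with $q(y,v)=0$ and $q(y,Jv)=1$. For $w\in\langle v,Jv\rangle^\perp$, define $\dot K\in\mathfrak g$ by $\dot Kx=q(y,x)w-q(w,x)y$. Then $P(\dot K)v=w$. So the rank is at least $4$, a contradiction.
\end{proof}

\begin{proposition}\label{unirational}
Every irreducible component of $X$ which dominates the first factor $\mathfrak g$ is unirational.
\end{proposition}

\begin{proof}
Choose a basis $\varepsilon_i$ of $\wedge^2\mathbb C^4$, indexed by $1,\bar1,2,\bar2,3,\bar3$, such that $q(\varepsilon_i,\varepsilon_{\bar i})=1$ and all other products vanish. Up to conjugation by $SL_4$, a general $J$ satisfies $J\varepsilon_i=a_i\varepsilon_i$, with $a_{\bar i}=-a_i$ and the six $a_i$ distinct. For such a $J$ we have
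$$m_{ij}:=q(\varepsilon_i,P\varepsilon_j)=(a_j-a_i)\,q(\varepsilon_i,K\varepsilon_j).$$
So $K\mapsto M=(m_{ij})$ is an isomorphism from $\mathfrak g$ to the space of symmetric matrices with zero diagonal. In terms of $M$, the equations $\det P=G(P)=0$ do not involve $J$. Let $\mathcal Z\subset\mathbb C^{15}$ be the set that they define. A component of $X$ as in the statement is dominated by $SL_4\times\mathbb C^3\times Z$, for some component $Z$ of $\mathcal Z$. We have $\dim Z\geq13$, and we must show that $Z$ is unirational.

We first compute $G$. For $\{i,j,k\}=\{1,2,3\}$ put
$$d_k=m_{k\bar k},\qquad n_k=m_{ij}m_{\bar i\bar j}+m_{i\bar j}m_{\bar ij}.$$
Each partition of the six indices into three pairs gives a cubic monomial in the entries of $M$. Let $r$ be the sum of the eight such monomials which involve no $d_k$. Divide $P$ into $2\times2$ blocks. The diagonal blocks are the scalars $d_k$, and we find
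$$p_1=2\sum d_k,\qquad p_2=2\sum d_k^2+4\sum n_k,\qquad p_3=2\sum d_k^3+6\sum(d_i+d_j)n_k+6r.$$
Substituting in \eqref{G} gives
$$G=d_1d_2d_3-d_1n_1-d_2n_2-d_3n_3+r.$$
Every monomial of $G$ involves each index exactly once. Hence $\mathcal Z$ is invariant under the torus $\mathbb T=(\mathbb C^*)^6$, acting by $m_{ij}\mapsto c_ic_jm_{ij}$.

For a nonempty set of indices $I$, let $\mathcal L_I$ be the linear space of matrices $M$ which annihilate the characteristic vector of $I$. Then
$$\mathcal Z=\bigcup_I\ \mathbb T\cdot(\mathcal L_I\cap\{G=0\}).$$
We have $\dim\mathcal L_I=10$ for $|I|\leq2$ and $\dim\mathcal L_I=9$ for $|I|\geq3$. The irreducible set $\mathbb T\cdot\mathcal L_I$ has dimension at most $|I|-1+\dim\mathcal L_I$. This is at most $12$ for $|I|\leq4$, and equals $13$ for $|I|=5$.

If $|I|=5$, then $G$ does not vanish identically on $\mathcal L_I$. Indeed, by symmetry we may suppose that $\bar3\notin I$. The matrix with nonzero entries
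$$m_{12}=m_{\bar1\bar2}=m_{3\bar3}=1,\qquad m_{1\bar2}=m_{\bar12}=m_{1\bar3}=-1$$
lies in $\mathcal L_I$ and has $G=-2$. So all the terms of the union with $|I|\leq5$ have dimension at most $12$. Therefore $Z$ is the closure of $\mathbb T\cdot Z'$, where $Z'$ is a component of the cubic $\{G=0\}$ in the space $\mathcal L\cong\mathbb C^9$ of matrices with zero row sums.

Consider the two matrices of $\mathcal L$ with nonzero entries
\begin{align*}
M_0:&\quad m_{1\bar1}=m_{2\bar2}=1,\quad m_{12}=m_{\bar1\bar2}=-1,\\
M_1:&\quad m_{23}=m_{\bar2\bar3}=1,\quad m_{2\bar3}=m_{\bar23}=-1.
\end{align*}
For any $M$, the polynomial $G(M+tM_0)$ has no term in $t^3$, and its coefficient of $t^2$ is $d_3-d_3=0$. Moreover $G(M_1+tM_0)=-2t$. So, in suitable linear coordinates $(t,y)$ on $\mathcal L$, we have
$$G=tG_2(y)+G_3(y),\qquad G_2\neq0.$$
An irreducible factor of $G$ either has degree one in $t$ or divides the quadric $G_2$. In both cases it defines a rational variety. Hence $Z'$ is rational and $Z$ is unirational.
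\end{proof}

We can now prove Theorem \ref{main5}.

\begin{theorem}
A unirational component of $X$ dominates $\mathcal R_{5,4}$. Hence $\mathcal R_{5,4}$ is unirational.
\end{theorem}

\begin{proof}
The group $SL_4\times\mathbb C^*$, of dimension $16$, acts on $X$ by conjugation and by scaling $J$. Let $X_0\subset X$ be the union of the orbits of the points given by Lemma \ref{point}, for all very general $S$ and all their level four curves $C$. The stabilizers of these points are finite, because $\overline S$ has finitely many projective automorphisms.

We define a family of curves near $X_0$. For any pair $(J,K)$ with $J$ invertible, the eigenvectors of $\varphi$ are isotropic: if $\varphi x=sx$, then
$$q(x,x)=q(x,J^{-1}\varphi x)=s\,q(x,J^{-1}x)=0.$$
So, on a Zariski neighbourhood of $X_0$ in $\mathfrak g\times\mathfrak g$, the net \eqref{surface} has the form \eqref{net}. Its discriminant has a unique decomposition \eqref{sextic}, normalized as in the proof of Lemma \ref{point}. The same proof shows that, along $X$, the quadric $q(x,\varphi x)$ is one of the points $A=B=0$.

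There is then a Zariski open subset $X^\circ\subset X$, containing $X_0$, on which the following construction works. The equations $A=B=0$ define six distinct quadrics of rank $5$. The vertices of the five quadrics other than $q(x,\varphi x)$ span a hyperplane. This hyperplane cuts on the surface \eqref{surface} a smooth curve $C$ of genus $5$, containing no eigenvector of $\varphi$. For $x\in C$ the isotropic plane $\langle x,\varphi x\rangle$ is a pencil of lines through a point $p(x)\in\mathbf P^3$. We put
$$\eta:=p^*\mathcal O_{\mathbf P^3}(1)-\omega_C.$$
This gives an algebraic family of pairs $(C,\eta)$ over $X^\circ$, whose isomorphism class is constant on orbits. By Theorem \ref{span} and Lemma \ref{point}, over $X_0$ it returns the level four curves we started from.

By Theorem \ref{dense}, some irreducible component $X'$ of the closure of $X_0$ in $X^\circ$ dominates $\mathcal M_5$. It is invariant under the group, so $\dim X'\geq12+16=28$. By Lemma \ref{component} and Proposition \ref{unirational}, $X'$ is dense in a unirational component of $X$. The closed condition $4\eta=0$ holds on a dense subset of $X'$, hence everywhere on $X'$. The open condition $2\eta\neq0$ holds at its general point. We obtain a rational map
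$$X'\dashrightarrow\mathcal R_{5,4}.$$
It is dominant, because $X'$ dominates $\mathcal M_5$ and $\mathcal R_{5,4}$ is irreducible and finite over $\mathcal M_5$.
\end{proof}

\section{The rationality of $\mathcal R_{4,4}$}

Consider the plane
$$\Pi=\{x_1+x_2+x_3+x_4=0\}\subset\mathbf P^3.$$
The four lines $x_i=0$ form a complete quadrilateral. Let $o_{ij}$ be its vertex at which only $x_i$ and $x_j$ are nonzero. The conic $x_ix_j$ vanishes at all the vertices except $o_{ij}$. So these six conics form a basis of $H^0(\mathcal O_\Pi(2))$, and no conic contains all six vertices.

Let $U$ be a vector space of dimension $3$, and let $\mathcal V\subset\Sym^2U$ be the cone of squares. A point $u=(u_{ij}^2)\in\mathcal V^6$ defines a symmetric $3\times3$ matrix of conics
$$M_u(x):=\sum_{i<j}x_ix_j\,u_{ij}^2.$$
The group $GL(U)\times\mathfrak S_4$ acts on $\mathcal V^6$, where $\mathfrak S_4$ permutes the indices.

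\begin{lemma}
For general $u$, the sextic $\det M_u=0$ is irreducible, and its only singularities are ordinary nodes at the six vertices.
\end{lemma}

\begin{proof}
Fix a point $x$ outside the quadrilateral. The map $(u_{ij})\mapsto M_u(x)$ is a submersion wherever the $u_{ij}$ span $U$. By generic smoothness, for general $u$ the matrix $M_u$ is transversal to the rank strata outside the quadrilateral. The matrices of corank $2$ have codimension $3$, so the sextic is smooth there.

On the line $x_4=0$ the determinant equals $(x_1x_2x_3)^2\det(u_{12},u_{13},u_{23})^2$. So the sextic meets the quadrilateral only at the vertices. At $o_{12}$ its quadratic term is a nonzero multiple of the discriminant of
$$x_3(u_{13}^2-u_{23}^2)+x_4(u_{14}^2-u_{24}^2)\in\Sym^2(U/\mathbb Cu_{12}).$$
This is a general pencil of binary quadrics, so $o_{12}$ is an ordinary node. The same holds at the other vertices. Irreducibility follows as in Proposition \ref{general}.
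\end{proof}

Let $\nu:C\to\Pi$ be the normalization of the sextic, which has genus $4$. Put $h=\nu^*\mathcal O(1)$, and let $D$ be the sum of the $12$ points over the nodes. Then $\omega_C=3h-D$. The four lines cut the divisor $2D$, so
$$\epsilon:=\omega_C-h=2h-D$$
satisfies $2\epsilon=0$. The sections of $2h-D$ are given by the adjoint conics, and there are none. Hence $\epsilon\neq0$, and $\nu$ is given by the complete linear system $|\omega_C-\epsilon|$.

Consider the exact sequence
$$0\to U^*\otimes\mathcal O_\Pi(-2)\xrightarrow{\ M_u\ }U\otimes\mathcal O_\Pi\to\mathcal F\to0.$$
The sheaf $\mathcal F$ is torsion free of rank one on the sextic. It is not locally free at the nodes, where $M_u$ has corank $2$. So $\mathcal F=\nu_*L$ for a line bundle $L$ on $C$. Since $M_u$ is symmetric, $\mathcal F\cong\mathcal Ext^1(\mathcal F,\mathcal O_\Pi(-2))$. By duality this reads $L=\omega_C-L+h$. Putting $\eta:=L-h$, we get
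$$2\eta=\epsilon.$$
Thus $\eta$ has order four, and we have defined a rational map
$$m:\mathcal V^6\dashrightarrow\mathcal R_{4,4}.$$

\begin{lemma}\label{inj}
For $u,u'$ in a dense open subset of $\mathcal V^6$, one has $m(u)=m(u')$ if and only if $u$ and $u'$ lie in the same orbit of $GL(U)\times\mathfrak S_4$.
\end{lemma}

\begin{proof}
The map $m$ is clearly constant on orbits. Conversely, an isomorphism of level curves preserves $\omega_C-2\eta$. So it is induced by a projectivity of $\Pi$ which preserves the set of nodes, hence the quadrilateral. These projectivities are the elements of $\mathfrak S_4$. After applying one of them, we may suppose that $M_u$ and $M_{u'}$ have isomorphic cokernels.

By uniqueness of minimal resolutions, $M_{u'}=aM_ub^t$ for some $a,b\in GL(U)$. Symmetry gives $(a^{-1}b)M_u=M_u(a^{-1}b)^t$. So $a^{-1}b$ is the action on $U=H^0(\mathcal F)$ of an automorphism of $\mathcal F=\nu_*L$, and therefore it is a scalar. After rescaling, $M_{u'}=aM_ua^t$. Comparing the coefficients of $x_ix_j$ gives $u'=a\cdot u$.
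\end{proof}

\begin{lemma}\label{linear}
The quotient $\mathcal V^6/GL(U)$ is $\mathfrak S_4$-equivariantly birational to a linear representation of dimension $9$, which has the standard three-dimensional representation as a direct summand.
\end{lemma}

\begin{proof}
For a pair $e\subset\{1,2,3,4\}$ let $\bar e$ be its complement. There are three partitions $\pi=\{e,\bar e\}$. Fix a cyclic order on them, and let $\pi',\pi''$ be the two which follow $\pi$. For general $u$, the three planes $\langle u_e,u_{\bar e}\rangle$ are the coordinate planes of a basis $(z_\pi)$ of $U$, unique up to rescaling each vector. We index it so that $\langle u_e,u_{\bar e}\rangle=\langle z_{\pi'},z_{\pi''}\rangle$. For $e\in\pi$ we can write uniquely
$$u_e^2=\frac{c_e}{1-\tau_e^2}\big((1+\tau_e)z_{\pi'}+(1-\tau_e)z_{\pi''}\big)^2.$$
Here $c_e$ is the coefficient of $2z_{\pi'}z_{\pi''}$. So the three conditions $c_e+c_{\bar e}=1$ determine the basis up to a common sign, and this sign does not affect the $c_e$ and $\tau_e$.

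With this normalization, the three differences $c_e-c_{\bar e}$ and the six $\tau_e$ are birational coordinates on $\mathcal V^6/GL(U)$. A permutation $\sigma$ sends $c_e$ to $c_{\sigma e}$ and $\tau_e$ to $\mathrm{sgn}(\sigma)\tau_{\sigma e}$. The action is therefore linear, and the differences $c_e-c_{\bar e}$ span the standard representation.
\end{proof}

Theorem \ref{main4} now follows.

\begin{theorem}
$\mathcal R_{4,4}$ is birational to $\mathcal V^6/(GL(U)\times\mathfrak S_4)$, and it is rational.
\end{theorem}

\begin{proof}
By Lemma \ref{inj}, the map induced by $m$ on the quotient is generically injective. Both varieties are irreducible of dimension $9$, so it is birational.

The group $\mathfrak S_4$ acts faithfully on its standard representation $\mathbb C^3$. By Lemma \ref{linear} and the no-name lemma \cite{Do}, the quotient is birational to $(\mathbb C^3/\mathfrak S_4)\times\mathbb C^6$. Finally $\mathbb C^3/\mathfrak S_4\cong\mathbb C^3$, by the theorem on symmetric functions.
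\end{proof}

\begin{remark}\label{special}
The standard K3 surfaces of level four and genus four, with their hyperplane sections, depend on $9=\dim\mathcal R_{4,4}$ parameters. They nevertheless do not give the general level curve. On such a surface the multiplication map
$$H^0(\omega_C+\eta)\otimes H^0(\omega_C-\eta)\to H^0(2\omega_C)$$
factors through a space of sections of dimension $8$, see \cite[\S4]{GV}. For a general point of $\mathcal R_{4,4}$ this map is an isomorphism of spaces of dimension $9$, by \cite{Ko}.
\end{remark}

\end{document}
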